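\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,array}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Base loci of linear systems with general double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

When $\binom{n+d}{n}=(n+1)h$, a count of parameters predicts that a general form of degree $d$ in $n+1$ variables is a sum of $h$ powers of linear forms in finitely many ways. Sylvester, Hilbert, Richmond and Palatini found cases with only one decomposition. Mella showed that there are no other cases for $d>n$, \cite{Me1}, nor for $d\geq5$ under a divisibility assumption, \cite{Me2}. Galuppi and Mella completed the classification.

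\begin{Th}[\cite{GM}]\label{th:GM}
A general form of degree $d\geq2$ in $n+1\geq2$ variables is a sum of $h$ powers in a unique way if and only if $(n,d,h)$ is $(1,2k-1,k)$, $(3,3,5)$ or $(2,5,7)$.
\end{Th}

These three papers study the linear system $\G_{d,n,l}$ of hypersurfaces of degree $d$ in $\P^n$ singular at $l$ general points. Its dimension is given by the Alexander--Hirschowitz theorem, \cite{AH2}, and the singularities of its general member are described in \cite{Me1} and \cite{COV}. Its base locus, which governs the degree of the associated map, has remained unknown. In \cite{Me2} it is studied in a neighbourhood of the assigned points, under numerical restrictions. The proof of Theorem \ref{th:GM} avoids it by bounding a sectional genus. Other results concern few points, \cite{DP}, sufficient conditions in $\P^3$, \cite{DL}, or points in special position, \cite{BBS}.

We determine this base locus in every degree $d\geq5$ and every dimension. Let $Y$ be the blow up of $\P^n$ at $l\geq1$ general points, with exceptional divisors $E_i$ and hyperplane class $H$. Put
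$$L=dH-2\sum E_i,\qquad r=\binom{n+d}{n}-1-(n+1)l .$$
For $d\geq 5$ and $r\geq0$ the system $\G_{d,n,l}=|L|$ has dimension $r$.

\begin{Th}\label{th:main}
Assume that $n\geq2$, $d\geq5$ and $r\geq1$.
\begin{itemize}
\item[(i)] If $r\geq n$, then $|L|$ is base point free on $Y$.
\item[(ii)] If $r<n$, then the base scheme of $|L|$ is non empty, smooth, and of pure codimension $r+1$. For $r=n-1$ it consists of $d^n-2^nl$ distinct points.
\end{itemize}
\end{Th}

The bound on $r$ in (i) is optimal by (ii). The bound on $d$ is optimal too, see Remark \ref{rem:final}. Theorem \ref{th:main} gives the exact degree of the maps whose non birationality is the object of \cite{Me1}, \cite{Me2} and \cite{GM}. For $d\geq5$ we obtain a quantitative form of Theorem \ref{th:GM}, with an independent proof.

\begin{Th}\label{th:waring}
Assume that $n\geq2$, $d\geq5$ and $\binom{n+d}{n}=(n+1)h$. Then $\G_{d,n,h-1}$ defines a morphism $Y\to\P^n$ of degree
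$$d^n-2^n(h-1).$$
A general form of degree $d$ in $n+1$ variables has at least this many decompositions as a sum of $h$ powers. This number equals $(d-2)(d-4)/3$ for $n=2$, and exceeds $d^n/10$ for $n\geq3$.
\end{Th}

The lower bound is attained by ternary quintics and ternary septics, which have $1$ and $5$ decompositions, see \cite{RS}.

The same method yields an embedding theorem, again with a degree bound independent of $n$. The corresponding problem for simple points was treated by d'Almeida and Hirschowitz, \cite{DH}, and by Coppens, \cite{Co}.

\begin{Th}\label{th:va}
Assume that $n\geq3$, $d\geq9$ and $r\geq2n+1$. Then $L$ is very ample. Hence the projection of the Veronese variety from $l$ general tangent spaces is a smooth $n$-fold of degree $d^n-2^nl$ in $\P^r$.
\end{Th}

The obstacle, pointed out in \cite{Me2}, is that degenerations do not control base loci. When many points are moved onto a hyperplane, the hyperplane becomes a fixed component. We therefore replace base point freeness with a property that survives this specialization. Suppose that an unassigned base point depends on many of the double points. Differentiating with respect to them, we find that the members of the system singular at the base point are singular along a curve through one of the double points. These members form a subspace of codimension at most $n$. It is thus enough to prove that a non isolated singularity at one assigned point $p_1$ imposes at least $n+1$ conditions. This property is local at $p_1$, so fixed components away from $p_1$ do no harm.

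The differentiation argument is in the tradition of Terracini and of Chiantini and Ciliberto's work on weak defectivity, \cite{CC}. The degeneration is the differential Horace method of Alexander and Hirschowitz, \cite{AH1}, \cite{BO}, applied to a non linear locus.

Section \ref{sec:not} fixes the notation and contains the criterion for base points. Section \ref{sec:sing} bounds the families of hypersurfaces with non isolated singularities. The theorems are proved in Section \ref{sec:base}.

\section{Notations and preliminaries}\label{sec:not}

The ground field is $\C$, and $n\geq 2$. From now on dimensions of spaces and cones of forms are affine dimensions. Put
$$N_d=\binom{n+d}{n},\qquad M_d=N_d-N_{d-1}=\binom{n+d-1}{n-1},\qquad v(d,l)=N_d-(n+1)l,$$
so that $r=v(d,l)-1$. Let $G(d,l)$ be the vector space of forms of degree $d$ singular at general points $p_1,\ldots,p_l$ of $\P^n$.

\begin{theorem}[\cite{AH2}, see also \cite{BO}]\label{th:AH}
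For $d\geq2$ we have $\dim G(d,l)=\max\{0,v(d,l)\}$, unless $d=2$ and $2\leq l\leq n$, or $(n,d,l)$ is one of
$$(2,4,5),\quad(3,4,9),\quad(4,3,7),\quad(4,4,14).$$
In these four cases $v(d,l)\leq0$ and $\dim G(d,l)=1$.
\end{theorem}

\begin{definition}
For a form $s$, let $\Sing(s)$ be the zero set of its partial derivatives. Let $Z$ be the set of forms $s$ such that $p_1$ is a non isolated point of $\Sing(s)$. In each degree $Z$ is a closed cone, by semicontinuity of fibre dimension. Put
$$\zeta(d,l)=\dim\big(Z\cap G(d,l)\big).$$
The pair $(d,l)$ is \emph{$c$-good} if $\zeta(d,l)\leq\max\{0,v(d,l)-c\}$.
\end{definition}

We will use three elementary facts.
\begin{itemize}
\item[(A)] If $W'\subset W$ are vector spaces and $Q$ is a closed cone, then
$$\codim(Q\cap W,W)\geq\codim(Q\cap W',W').$$
In particular $\zeta(d,l-1)\leq\zeta(d,l)+n+1$. So if $(d,l)$ is $c$-good and $v(d,l)\geq c$, then $(d,l')$ is $c$-good for $1\leq l'\leq l$.
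\item[(B)] Since $\P(Z)$ is projective, the dimension of its intersection with a linear space can only grow under specialization. In particular the forms in $Z$ singular at any $l$ distinct points, the first being $p_1$, form a cone of dimension at least $\zeta(d,l)$.
\item[(C)] Let $B$ be an algebraic set parametrizing forms on a projective space, and let $B_0\subset B$ be the locus where the form is zero. The locus where the form vanishes at $a$ general points has dimension at most $\max\{\dim B-a,\dim B_0\}$. Indeed a general point cuts down every component not contained in $B_0$.
\end{itemize}

The link with the Waring problem is the following result of Ciliberto and Russo. The case of a unique decomposition is also in \cite{Me1}. We include the short proof.

\begin{proposition}[\cite{CR}]\label{pro:bridge}
Assume that $N_d=(n+1)(l+1)$, and that $G(d,l)$ has dimension $n+1$ and defines a dominant map $\P^n\dashrightarrow\P^n$ of degree $\delta$. Then a general form of degree $d$ has at least $\delta$ decompositions as a sum of $l+1$ powers.
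\end{proposition}

\begin{proof}
View $p_i$ as a linear form $\ell_i$ in the dual variables. The map sends $\ell$ to the class of $\ell^d$ modulo the forms $\sum\ell_i^{d-1}m_i$, with $m_i$ linear. For a general form $g$ consider the equation
$$t^{-1}\sum_i\big((\ell_i+tm_i)^d-\ell_i^d\big)+\ell^d=g$$
in the unknowns $(m_1,\ldots,m_l,\ell^d)$. At $t=0$ it has $\delta$ solutions with invertible Jacobian. For small $t\neq0$ they give $\delta$ decompositions of $\sum\ell_i^d+tg$, distinguished by their small summand $t\ell^d$. The Jacobians are still invertible, so these decompositions deform to all nearby forms.
\end{proof}

We now give the criterion for base points. Let $X$ be a smooth variety of dimension $n$, let $W$ be a finite dimensional space of sections of a line bundle on $X$, and put $V=W^*$. For $x\in X$ let $T_x\subset V$ be the span of the value and the first derivatives at $x$.

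\begin{proposition}\label{pro:crit}
Fix a morphism $\varphi:\T\to V$ from a smooth variety. Let $x_1,\ldots,x_k\in X$ be general points, let $S=\sum T_{x_i}$, and let $G\subset W$ be the annihilator of $S$. Assume that
\begin{itemize}
\item $\dim S=k(n+1)$;
\item for each $i$, the sections with a non isolated singularity at $x_i$ have codimension at least $c$ in $G$.
\end{itemize}
Let $w\in\T$ be any point with $\varphi(w)\in S$, and let $\nu$ be the rank of $d\varphi:T_w\T\to V/S$. If $\nu<c$, then $\varphi(w)$ lies in the span of at most
$$\nu+\frac{\dim\T-\nu}{n}$$
of the spaces $T_{x_i}$.
\end{proposition}

\begin{proof}
In local coordinates and trivializations we can write, in a unique way,
\begin{equation}\label{eq:dec}
\varphi(w)(s)=\sum_i\big(\mu_is+\partial_{\xi_i}s\big)(x_i),\qquad s\in W,
\end{equation}
with $\mu_i\in\C$ and $\xi_i\in\C^n$. Put
$$I=\{i:\xi_i\neq0\},\qquad J=\{i:\xi_i=0,\ \mu_i\neq0\}.$$
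The pairs $(x,w)\in X^k\times\T$ with given $\nu,I,J$ form a constructible set. Since $x=(x_1,\ldots,x_k)$ is general, the set containing our pair dominates $X^k$. By generic smoothness it has a holomorphic section $x\mapsto w(x)$ over a small ball $U\subset X^k$ on which the two assumptions hold. Then $\mu_i$ and $\xi_i$ are holomorphic on $U$. Differentiate \eqref{eq:dec} in a direction $u=(u_1,\ldots,u_k)$ to get
\begin{equation}\label{eq:der}
d\varphi(dw(u))(s)=\sum_i\big(\partial_{u_i}\partial_{\xi_i}s+\mu_i\partial_{u_i}s+d\mu_i(u)s+\partial_{d\xi_i(u)}s\big)(x_i).
\end{equation}
It is enough to prove that $n|J|\leq\dim\T-\nu$ and $|I|\leq\nu$.

Suppose that $u_i=0$ for $i\notin J$. Then the functional \eqref{eq:der} lies in $S$. For $j\in J$ the function $\xi_j$ vanishes identically, so the component of \eqref{eq:der} in $T_{x_j}$ is $\mu_j\partial_{u_j}$ plus a multiple of the value at $x_j$. Thus $u\mapsto dw(u)$ embeds a space of dimension $n|J|$ into the kernel of $T_w\T\to V/S$. This is the first inequality.

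Let $G'(x)\subset G(x)$ be the subspace annihilated by the image of $d\varphi$ at $w(x)$. It has codimension $\nu$. For $s\in G'(x)$, equation \eqref{eq:der} gives
\begin{equation}\label{eq:hess}
\Hess_{x_i}(s)\,\xi_i=0\qquad\text{for all }i.
\end{equation}
Let $\mathcal B'\subset\mathcal B\subset U\times W$ be the vector bundles with fibres $G'(x)$ and $G(x)$. By the first assumption, the tangent space to $\mathcal B$ at $(x,s)$ consists of the pairs $(u,\dot s)$ with
$$\dot s(x_i)=0,\qquad d\dot s(x_i)+\Hess_{x_i}(s)\,u_i=0\qquad\text{for all } i.$$
Hence the differential of $\mathcal B\to W$ has kernel $\bigoplus\ker\Hess_{x_i}(s)$. By \eqref{eq:hess}, the differential of $\mathcal B'\to W$ has a kernel of dimension at least $|I|-\nu$ at every point.

Suppose that $|I|>\nu$. On the open set where its rank is maximal, $\mathcal B'\to W$ has positive dimensional fibres. Along a fibre $s$ is constant, and some $x_i$ moves in the singular locus of $s$. So for some $x\in U$, all the sections in a non empty open subset of $G'(x)$ have a non isolated singularity at one of the $x_i$. The second assumption gives $\nu\geq c$, a contradiction.
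\end{proof}

\section{Hypersurfaces with non isolated singularities}\label{sec:sing}

We begin with no assigned points. The idea of stratifying by the span of the singular locus and imposing the derivatives one at a time is used by Pukhlikov in \cite[\S3]{Pu}. Write $t_+=\max\{t,0\}$.

\begin{lemma}\label{le:span}
Let $d\geq3$ and $1\leq\gamma\leq m\leq n$. Let $\Sigma$ be the set of forms $s$ of degree $d$ on $\P^n$ such that $\Sing(s)$ has an irreducible component $\Gamma$ of dimension $\gamma$ spanning a $\P^m$. Then
$$\codim\Sigma\geq\max\big\{dm+1,\ (m+1)(\gamma+1)+(d-2)m(n-2m+\gamma)_+\big\}.$$
The forms for which such a component passes through $p_1$ have codimension at least $\codim\Sigma-(\gamma+1)$ in $G(d,1)$.
\end{lemma}

\begin{proof}
Recall that $\Gamma$ imposes at least $jm+1$ conditions on forms of degree $j$. Let $s$ be general in a component of $\Sigma$, and let $y\in\Gamma$ be general. By generic smoothness every tangent vector $\dot s$ to $\Sigma$ lifts to a deformation of the pair $(s,y)$. Differentiating $s(y)=0$ gives $\dot s(y)=0$. So $\dot s$ vanishes on $\Gamma$, and $\codim\Sigma\geq dm+1$.

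Let $e_0,\ldots,e_m$ be the first $m+1$ coordinate points and let $\Pi$ be their span. The space $W$ of forms singular at these points has codimension $(m+1)(n+1)$, because $d\geq3$. Let $\Sigma'\subset W$ be the set of forms with a component $\Gamma$ as above containing $e_0,\ldots,e_m$. Count the pairs made of a form and $m+1$ independent points of $\Gamma$. By homogeneity,
$$\dim\Sigma+(m+1)\gamma=\dim\Sigma'+(m+1)n,$$
that is, $\codim\Sigma=(m+1)(\gamma+1)+\codim(\Sigma',W)$.

As $s$ varies in $W$, the restriction $s_{|\Pi}$ and the $n-m$ normal derivatives $g_j=(\partial_js)_{|\Pi}$, $j>m$, vary independently. Each $g_j$ is an arbitrary form of degree $d-1$ vanishing at $e_0,\ldots,e_m$. Let $s\in\Sigma'$, and choose a component $D\supset\Gamma$ of $\Sing(s_{|\Pi})$. If $D\neq\Gamma$, then some $g_j$ does not vanish on $D$, and we replace $D$ by a component of $D\cap\{g_j=0\}$ containing $\Gamma$. We reach $\Gamma$ in at most $m-\gamma$ steps. Thus $s_{|\Pi}$ and at most $m-\gamma$ of the $g_j$ determine $\Gamma$ up to finitely many choices. Each remaining $g_j$ vanishes on $\Gamma$, which imposes at least $(d-1)m+1-(m+1)=(d-2)m$ conditions on it. This proves the second bound.

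Finally, by homogeneity, asking that $p_1\in\Gamma$ imposes $n-\gamma$ conditions, while $G(d,1)$ has codimension $n+1$.
\end{proof}

\begin{corollary}\label{co:one}
Assume that $n\geq3$.
\begin{itemize}
\item[(i)] The cubics in $Z$ that are not singular along a line through $p_1$ have codimension at least $n+2$ in $G(3,1)$, and at least $n+3$ if $n\geq5$.
\item[(ii)] The cubics on $\P^{n-1}$ with a singular locus of dimension $\gamma\geq1$ have codimension at least $n+2\gamma$, and at least $n+2\gamma+2$ if $\gamma\geq2$.
\item[(iii)] The pair $(5,1)$ is $(2n+2)$-good.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Here $m\geq2$. If $\gamma\geq2$, the codimension is at least $m(\gamma+1)+n-2m+\gamma\geq n+4$. If $\gamma=1$ and $2m>n$, it is at least $3m-1\geq(3n+1)/2$. If $\gamma=1$ and $2m\leq n$, it is at least
$$m(n-2m+3)=n+1+(m-1)(n-2m+1).$$
The last product is positive, and equals $1$ only for $n=4$.

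(ii) The codimension is at least $(m+1)(\gamma+1)+n-1-2m+\gamma=n+2\gamma+m(\gamma-1)$.

(iii) If $2m>n$, the codimension in $G(5,1)$ is at least $5m-\gamma\geq4m\geq2n+2$. Otherwise put $t=n-2m+1\geq1$, and note that $t\geq2$ if $m=1$. The codimension is at least $2m+3mt\geq4m+2t=2n+2$.
\end{proof}

For the next two lemmas choose affine coordinates with origin $p_1$ and hyperplane at infinity $H$. Let $R_j$ be the space of forms of degree $j$ on $H$, so that $\dim R_j=M_j$ and $G(d,1)=R_2\oplus\cdots\oplus R_d$. We write $s=f_2+\cdots+f_d$ accordingly. If $s\in Z$, then the quadratic form $f_2$ is degenerate. Put
$$k=1\ \text{ for } n=3,4,\qquad k=2\ \text{ for } n\geq5.$$

\begin{lemma}\label{le:cubic}
Let $n\geq3$, and let $w_1,\ldots,w_k,y_1,\ldots,y_b$ be general points of $H$, with $M_3-nk-b\geq n$. Let $C_1\subset R_3$ be the space of cubics singular at the $w_j$ and vanishing at the $y_i$. Let $C$ be a subspace with $C_1\subset C\subset R_3$, such that no $w_j$ is a singular point of all the members of $C$. Then $Z$ has codimension at least $n+1$ in $R_2\oplus C$.
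\end{lemma}

\begin{proof}
Let $C_0$ be the space of cubics singular at the $w_j$. Then $\dim C_0=M_3-nk$ and $\dim C_1=\dim C_0-b\geq n$. In $R_2\oplus R_3$ write $Z=\Lambda\cup Z'$, where
$$\Lambda=\{f_2+f_3:\ \nabla f_2(u)=\nabla f_3(u)=0\text{ for some }u\in H\}$$
is the cone of cubics singular along a line through $p_1$, and $Z'$ is the closure of $Z\setminus\Lambda$.

\begin{claim}
The cone $Z'$ has codimension at least $n+1$ in $R_2\oplus C_0$.
\end{claim}

\begin{proof}[Proof of the claim]
The part where $f_3=0$ has codimension at least $\dim C_0+1\geq n+1$. Let $Z'_\gamma\subset Z'$ be the part where $f_3\neq0$ and $\Sing(f_3)\subset H$ has dimension $\gamma\geq 0$. It is invariant under $GL_n$, which acts transitively on $k$-tuples of distinct points of $H$. Counting the pairs made of a form and $k$ singular points of $f_3$, we get
$$\dim\big(Z'_\gamma\cap(R_2\oplus C_0)\big)\leq\dim Z'_\gamma+k\gamma-k(n-1).$$
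So it is enough to show that $Z'_\gamma$ has codimension at least $n+1+k(\gamma+1)$ in $R_2\oplus R_3$.

For $\gamma=0$ this follows from Corollary \ref{co:one}(i). For $\gamma\geq2$, and for $\gamma=k=1$, it follows from Corollary \ref{co:one}(ii) and the condition $\det f_2=0$.

Let $\gamma=1$ and $k=2$, so that $n\geq5$. By Corollary \ref{co:one}(ii) it is enough to show that, for fixed $f_3$, the condition $f_2+f_3\in Z$ has codimension at least $3$ in $R_2$. Quadrics of corank at least $2$ have codimension $3$. Suppose that the kernel of $f_2$ is spanned by a vector $u$. Then $f_3(u)=0$, since otherwise the origin is an $A_2$ singularity. The quadrics with $u\in\Sing(f_3)$ have codimension at least $n-1\geq3$. For the others, $df_3(u)$ is a non zero linear form on $\C^n/\langle u\rangle$. Completing the square shows that the origin is an $A_3$ singularity, unless this linear form is isotropic for the dual of $f_2$. This is a third condition on $f_2$.
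\end{proof}

By the claim and (C),
$$\dim\big(Z'\cap(R_2\oplus C_1)\big)\leq\max\{M_2+\dim C_1-n-1,\ M_2-1\}=M_2+\dim C_1-n-1.$$
By (A), the cone $Z'$ has codimension at least $n+1$ in $R_2\oplus C$.

To treat $\Lambda$, put $\Theta(C)=\{(f_3,u)\in C\times H:\nabla f_3(u)=0\}$. The equation $\nabla f_2(u)=0$ imposes $n$ conditions on $R_2$, so we need $\dim\Theta(C)\leq\dim C-1$. Over $u=w_j$ this holds by hypothesis.

Let $\Theta^\circ$ denote the part lying over $H\setminus\{w_1,\ldots,w_k\}$. A double point outside the span of the $w_j$ imposes $n$ conditions on $C_0$. If $k=2$, a third double point on the line $\langle w_1,w_2\rangle$ imposes $n-2\geq3$ conditions. Hence $\dim\Theta^\circ(C_0)\leq\dim C_0-1$. By (C),
$$\dim\Theta^\circ(C_1)\leq\max\{\dim C_1-1,\ n-1\}=\dim C_1-1.$$
Passing from $C_1$ to $C$ increases the dimension of each fibre over $H$ by at most $\dim C-\dim C_1$. Therefore $\dim\Theta^\circ(C)\leq\dim C-1$.
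\end{proof}

The next lemma starts the induction on the degree.

\begin{lemma}\label{le:quartic}
Let $n\geq3$, $b=\lfloor(M_4-k-1)/n\rfloor$ and $l_4=b+k+1$. Then $(4,l)$ is $(n+1)$-good for $1\leq l\leq l_4$.
\end{lemma}

\begin{proof}
By (A) it is enough to prove that $\zeta(4,l_4)\leq v(4,l_4)-n-1$. First note that $M_3-nk-b\geq n$. For $n=3,4$ the left hand side is $3$ and $8$ respectively. For $n\geq5$ we have
$$M_3-b\geq M_3-M_4/n=(n^2-1)(n+2)/8\geq3n.$$

Take general points $w_j,y_i\in H$ as in Lemma \ref{le:cubic}, and choose vectors $\tilde w_j\in\C^n$ representing the $w_j$. Let $G^*$ be the space of quartics singular at $p_1$, at the $y_i$, and at the affine points $\tilde w_j$. A quartic $s=f_2+f_3+f_4$ lies in $G^*$ if and only if, for all $i$ and $j$,
$$f_3(y_i)=0,\qquad\nabla f_4(y_i)=0,\qquad\nabla s(\tilde w_j)=0,\qquad f_4(\tilde w_j)=f_2(\tilde w_j).$$
The last equation replaces $s(\tilde w_j)=0$, by Euler's formula.

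Let $F\subset R_4$ be the space of quartics singular at the $y_i$. By Theorem \ref{th:AH}, $\dim F=M_4-nb\geq k+1$. So members of $F$ take arbitrary values at the $\tilde w_j$. Since $\dim C_1=M_3-b-nk$, cubics through the $y_i$ have arbitrary gradients at the $\tilde w_j$. Hence $\dim G^*=v(4,l_4)$, and every $f_2\in R_2$ is the quadratic part of a member of $G^*$.

Put $C=\{f_3:\ f_3+f_4\in G^*\text{ for some }f_4\}$. This space contains $C_1$. Since $\dim F\geq k+1$, a general member $f_4$ of $F$ through the general points $w_j$ is a general member of $F$. By Bertini's theorem it is smooth at the $w_j$. A cubic $f_3$ through the $y_i$ with $\nabla f_3(\tilde w_j)=-\nabla f_4(\tilde w_j)$ then lies in $C$ and is not singular at any $w_j$. So Lemma \ref{le:cubic} applies to $C$.

The substitutions $u\mapsto tu$ of the affine coordinates preserve $Z$. As $t\to0$ they degenerate $G^*$ to the space spanned by the lowest order terms of its members, which contains $R_2\oplus C$. By Lemma \ref{le:cubic} and (A), the cone $Z$ has codimension at least $n+1$ in this limit. We conclude by (B).
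\end{proof}

The induction step is the following version of the differential Horace lemma.

\begin{lemma}\label{le:horace}
Let $n\geq3$ and $d\geq5$, and write $M_d=na+\varepsilon$ with $0\leq\varepsilon<n$. If $0\leq j\leq\varepsilon$ and $l>a+j$, then
$$\zeta(d,l)\leq\max\big\{\zeta(d-1,l-a)+\varepsilon-a,\ \ \zeta(d-2,l-a-j)+\varepsilon-j\big\}.$$
\end{lemma}

\begin{proof}
Let $P=\{p_1,\ldots,p_{l-a-j}\}$ be general points. Let $y_1,\ldots,y_a,w_1,\ldots,w_\varepsilon$ be general points of the hyperplane $H=\{z_0=0\}$. By Theorem \ref{th:AH},
\begin{equation}\label{eq:trace}
\text{a form of degree $d$ on $H$, singular at the $y_i$ and zero at the $w_i$, is zero.}
\end{equation}
Fix coordinates for each $w_i$, and let $w_i(t)$ be the point obtained by replacing $z_0=0$ with $z_0=t$. For $t\neq0$ let $G_t$ be the space of forms of degree $d$ that are singular at $P$, at the $y_i$ and at $w_1(t),\ldots,w_j(t)$, and that vanish at $w_{j+1},\ldots,w_\varepsilon$. By (A) and (B),
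$$\zeta(d,l)\leq\dim(Z\cap G_t)+\varepsilon-j.$$

Let $s$ be the limit of forms $s_t\in G_t$ along a sequence $t\to0$. Write $s_t=f_t+z_0g_t+z_0^2h_t$, where $f_t$ and $g_t$ do not involve $z_0$. Then $f_t$ is singular at the $y_i$ and vanishes at $w_{j+1},\ldots,w_\varepsilon$, while $g_t$ vanishes at the $y_i$. For $i\leq j$ the form $s_t-z_0\partial_0s_t$ vanishes at $w_i(t)$, so $f_t(w_i)=O(t^2)$. By \eqref{eq:trace} we get $f_t=O(t^2)$. The vanishing at $w_i(t)$ of the other partial derivatives of $s_t$ now gives $\nabla g_t(w_i)=O(t)$ for $i\leq j$.

Let $G'$ be the space of forms of degree $d-1$ that are singular at $P$ and whose restriction to $H$ is singular at $w_1,\ldots,w_j$. Let $G''\subset G'$ be the subspace of forms vanishing at the $y_i$. We have shown that $s\in z_0G''$. As $p_1\notin H$, multiplication by $z_0$ does not affect membership in $Z$. Since $\P(Z)$ is projective, for general $t$ we get
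$$\dim(Z\cap G_t)\leq\dim(Z\cap G'').$$

Since $j<n$, the set $P\cup\{w_1,\ldots,w_j\}$ is, up to a projectivity, a general set of $l-a$ points. The forms singular on it have codimension at most $j$ in $G'$. By (A), $\dim(Z\cap G')\leq\zeta(d-1,l-a)+j$. The members of $G'$ vanishing on $H$ form the space $z_0G(d-2,l-a-j)$. So (C) gives
$$\dim(Z\cap G'')\leq\max\{\zeta(d-1,l-a)+j-a,\ \zeta(d-2,l-a-j)\},$$
and the lemma follows.
\end{proof}

We record the arithmetic needed to apply Lemma \ref{le:horace}. In its notation $a\geq2n$, and
\begin{align}
v(d-1,l-a)&=v(d,l)+a-\varepsilon,\label{eq:v1}\\
v(d-2,l-a-j)&=v(d,l)-M_{d-1}+a-\varepsilon+(n+1)j.\label{eq:v2}
\end{align}
By \eqref{eq:v1}, if $(d-1,l-a)$ is $c$-good, then the first term of the maximum in Lemma \ref{le:horace} is at most $\max\{0,v(d,l)-c\}$. For the second term we use
$$M_{d-1}-a\geq\beta(d):=M_{d-1}-\frac{M_d}{n}=\frac{(n-1)(d-1)}{nd}M_{d-1}.$$
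For $n\geq3$ the quotient $\beta(d)/(d^2-1)$ is non decreasing in $d$. Hence, for $d\geq5$,
\begin{equation}\label{eq:beta}
\beta(d)\geq\frac{d^2-1}{24}\,\beta(5),\qquad\beta(5)=\frac{(n^2-1)(n+2)(n+3)}{30}.
\end{equation}

\begin{theorem}\label{th:good}
Assume that $n\geq2$, $d\geq5$ and $v(d,l)\geq2$. Then $(d,l)$ is $(n+1)$-good, unless $(n,d,l)$ is $(2,6,8)$ or $(2,8,14)$.
\end{theorem}

\begin{proof}
Let first $n\geq3$. We argue by induction on $d$. By (A) we may assume that $v(d,l)\leq2n+1$. We have
\begin{equation}\label{eq:kill}
M_{d-1}-a-n\varepsilon\geq2n+1 .
\end{equation}
Indeed this holds as soon as $\beta(d)\geq n^2+n+1$. By \eqref{eq:beta} that is the case if $n\geq4$, or if $n=3$ and $d\geq7$. For $n=3$ and $d=5,6$ the left hand side of \eqref{eq:kill} is $8$ and $9$ respectively.

By \eqref{eq:v2} and \eqref{eq:kill}, $v(d-2,l-a-\varepsilon)\leq0$. In particular $l>a+\varepsilon$. For $(n,d)=(3,6),(4,5),(4,6)$ the number $l-a-\varepsilon$ is $10,10,20$, so no exception of Theorem \ref{th:AH} occurs. Thus $G(d-2,l-a-\varepsilon)=0$. By Lemma \ref{le:horace} with $j=\varepsilon$, it is enough to show that $(d-1,l-a)$ is $(n+1)$-good.

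For $d\geq6$ this is the induction hypothesis. For $d=5$ it follows from Lemma \ref{le:quartic} once we check that $l-a\leq l_4$. If $n\geq11$, then
$$l-a<\frac{N_5}{n+1}-\frac{M_5}{n}+1=\frac{(n+2)(n+3)(n+4)}{30}+1\leq\frac{M_4}{n}+1\leq l_4 .$$
The other cases are settled by the table.
$${\setlength{\extrarowheight}{3pt}
\begin{array}{|c|cccccccc|}
\hline
n&3&4&5&6&7&8&9&10\\
\hline
\lfloor (N_5-2)/(n+1)\rfloor&13&24&41&65&98&142&200&272\\
a&7&14&25&42&66&99&143&200\\
l_4&6&10&16&23&32&43&57&74\\
\hline
\end{array}}$$

Let now $n=2$. A non zero element of $Z\cap G(d,l)$ is a product $f^2g$, with $f$ of degree $m\geq1$ and $g$ of degree $e=d-2m$. Suppose that $f$ vanishes at exactly $j$ of the points. Then $j\leq N_m-1$, and $g$ is singular at the other $l-j$ points. By Theorem \ref{th:AH} these products form a set of dimension at most
$$(N_m-1-j)+v(e,l-j)+\eta\ \leq\ v(d,l)-\frac{m(m+4e-3)}{2}+\eta,$$
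where $\eta=1$ if $e\in\{2,4\}$ and $\eta=0$ otherwise. As $d\geq5$, the right hand side is at most $v(d,l)-3$ unless $e=0$ and $m\in\{3,4\}$. In these two cases the dimension is $N_m-l$. This is at most $v(d,l)-3$ for $l\leq7$ and $l\leq13$ respectively, which leaves only the two stated exceptions.
\end{proof}

\begin{theorem}\label{th:good2}
Assume that $n\geq3$, $d\geq9$ and $v(d,l)\geq2n+2$. Then $(d,l)$ is $(2n+2)$-good.
\end{theorem}

\begin{proof}
Put $c=2n+2$, $l_5=1$ and $l_d=l_{d-1}+\lfloor M_d/n\rfloor$ for $d\geq 6$.

\begin{claim}
If $5\leq d\leq8$, $1\leq l\leq l_d$ and $v(d,l)\geq3n+1$, then $(d,l)$ is $c$-good.
\end{claim}

\begin{proof}[Proof of the claim]
For $d=5$ this is Corollary \ref{co:one}(iii). Let $d\geq6$. By \eqref{eq:beta} we have $\beta(d)\geq c$. Since
$$v(d,a+1)\geq N_{d-2}-(n+1)+\beta(d)\geq3n+1,$$
we may assume by (A) that $l>a$. Apply Lemma \ref{le:horace} with $j=0$. The pair $(d-1,l-a)$ is $c$-good by induction. No exception of Theorem \ref{th:AH} occurs for $G(d-2,l-a)$, because $l-a=1$ when $d=6$. So \eqref{eq:v2} gives
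$$\zeta(d-2,l-a)+\varepsilon\leq\max\{\varepsilon,\ v(d,l)-\beta(d)\}\leq v(d,l)-c,$$
as required.
\end{proof}

For $d\geq9$ we use induction on $d$, and we may assume by (A) that $v(d,l)\leq3n+2$. By \eqref{eq:beta} we have $\beta(d)\geq\frac{10}{3}(n^2-1)\geq n^2+2n+2$. Hence $M_{d-1}-a-n\varepsilon\geq3n+2$. As before, $l>a+\varepsilon$ and $G(d-2,l-a-\varepsilon)=0$. By Lemma \ref{le:horace} with $j=\varepsilon$, it is enough to show that $(d-1,l-a)$ is $c$-good.

For $d\geq10$ this is the induction hypothesis. For $d=9$ we have $v(8,l-a)\geq3n+1$ by \eqref{eq:v1}, so the claim applies provided that $l\leq l_9$. If $n=3$, then $l\leq53$ and $l_9=55$. If $n\geq4$, then
$$N_9/N_5=(n+6)(n+7)(n+8)(n+9)/3024\geq n+1,$$
and therefore
$$l_9>\frac{N_9-N_5}{n}-3\geq\frac{N_9}{n+1}-3\geq l-1 .$$
This completes the proof.
\end{proof}

\section{Base loci of linear systems}\label{sec:base}

We first estimate the self-intersection $L^n=d^n-2^nl$.

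\begin{lemma}\label{le:pos}
If $d\geq5$ and $r\geq1$, then $L^n>0$. If moreover $n\geq3$, then $L^n>d^n/10$.
\end{lemma}

\begin{proof}
For $n=2$ we have $L^2\geq(d^2-6d+4)/3$, which is positive for $d\geq6$. If $d=5$, then $l\leq6$ and $L^2\geq1$.

For $n\geq3$ put $\theta_n=2^nN_d/((n+1)d^n)$, so that $L^n>(1-\theta_n)d^n$. We have
$$\frac{\theta_{n+1}}{\theta_n}=\frac{2(n+1+d)}{(n+2)d}\leq1,\qquad\theta_3=\frac{(d+1)(d+2)(d+3)}{3d^3}\leq\frac{336}{375}<\frac9{10},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume first that $(n,d,l)$ is not one of the two exceptions of Theorem \ref{th:good}. Put $c=\min\{n+1,r+1\}$. By Theorem \ref{th:good} and symmetry, for each $i$ the forms with a non isolated singularity at $p_i$ have codimension at least $c$ in $G(d,l)$.

Let $y\in Y$ be a base point of $|L|$. Let $\nu\leq n$ be the dimension of the span of the differentials at $y$ of the sections of $L$. We show that $\nu\geq c$.

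After renumbering, $y\notin E_2\cup\cdots\cup E_l$. So $y$ is a point of the blow up $X$ of $\P^n$ at $p_1$, different from $p_2,\ldots,p_l$. We apply Proposition \ref{pro:crit} to $W=H^0(X,dH-2E_1)$ and to the general points $p_2,\ldots,p_l$. Its first assumption holds by Theorem \ref{th:AH}. Let $\T$ be the total space of the line bundle dual to $dH-2E_1$, let $\varphi$ be the evaluation map, and let $w\neq0$ be a point over $y$. Then $\varphi(w)\in S$, and the rank of $T_w\T\to V/S$ is $\nu$.

Suppose that $\nu<c$. Since $\nu+(n+1-\nu)/n<n+1$, the vector $\varphi(w)$ lies in the span of at most $n$ of the spaces $T_{p_i}$. So $y$ is a base point of $|dH-2\sum E_i|$ on the blow up of at most $n+1$ general points, $p_1$ included. The ideal sheaf of these points is generated by quadrics. Hence $dH-2\sum E_i=2(2H-\sum E_i)+(d-4)H$ is base point free on that blow up, a contradiction.

Therefore $n\geq\nu\geq\min\{n+1,r+1\}$. If $r\geq n$ this is impossible, which proves (i). If $r<n$, the $r+1$ sections of a basis of $H^0(Y,L)$ have independent differentials at every base point. So the base scheme is smooth of pure codimension $r+1$. It is not empty, since otherwise $L$ would be pulled back from $\P^r$ and $L^n$ would vanish, against Lemma \ref{le:pos}. For $r=n-1$ it consists of $L^n$ points.

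In the two exceptional cases $r\geq n=2$. If $(d,l)=(6,8)$, then $Y$ is a del Pezzo surface of degree one, and $L=-2K_Y$ is base point free.

If $(d,l)=(8,14)$, then $L=2\Gamma$, where $\Gamma$ is the strict transform of the smooth quartic through the points. So the base locus lies in $\Gamma$. Since $h^0(L)=3$ and $h^0(\Gamma)=1$, the system cuts a pencil on $\Gamma$. The $14$ points are general on this curve of genus $3$, so $L_{|\Gamma}$ is a general line bundle of degree $4$. Such a bundle has exactly two sections and no base point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:waring}]
For $l=h-1$ we have $r=n$. By Theorem \ref{th:main} and Lemma \ref{le:pos}, the system $|L|$ defines a surjective morphism $Y\to\P^n$ of degree $L^n=d^n-2^n(h-1)$. Proposition \ref{pro:bridge} gives the bound on the number of decompositions. For $n=2$ we have $h=(d+1)(d+2)/6$ and $L^2=(d-2)(d-4)/3$. For $n\geq3$ the estimate is in Lemma \ref{le:pos}.
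\end{proof}

\begin{proof}[Proof of Theorem \ref{th:va}]
Suppose that a subscheme $\xi\subset Y$ of length two does not impose independent conditions on $|L|$. If $l\leq 2$, we pass directly to the last paragraph. Otherwise, after renumbering, $\xi$ is disjoint from $E_3,\ldots,E_l$. So it is a subscheme of the blow up $X$ of $\P^n$ at $p_1$ and $p_2$, disjoint from the other points.

Put $L'=dH-2E_1-2E_2$ and $W=H^0(X,L')$. Let $\T$ be the total space of the rank two bundle on $\operatorname{Hilb}^2(X)$ with fibre $H^0(L'_{|\eta})^*$ over $\eta$. It is smooth of dimension $2n+2$, and the natural map $\varphi:\T\to W^*$ is linear on the fibres. We apply Proposition \ref{pro:crit} to the points $p_3,\ldots,p_l$, with $c=2n+2$. Its assumptions hold by Theorems \ref{th:AH} and \ref{th:good2}.

By the choice of $\xi$ there is a point $w\neq0$ over $\xi$ with $\varphi(w)\in S$. The radial direction at $w$ is in the kernel of $T_w\T\to V/S$, so $\nu\leq2n+1<c$. Hence $\varphi(w)$ lies in the span of at most $2n+1$ of the spaces $T_{p_i}$.

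Thus $dH-2\sum E_i$ fails to be very ample on the blow up of at most $2n+3$ general points. As $n\geq3$, these points impose independent conditions on quadrics. Their ideal sheaf is then $3$-regular, and so generated by cubics. Hence $3H-\sum E_i$ is base point free and $4H-\sum E_i$ is very ample. It follows that $dH-2\sum E_i$ is very ample on that blow up for all $d\geq7$, a contradiction.
\end{proof}

\begin{remark}\label{rem:final}
Theorem \ref{th:main} fails for $d=3$ and for $d=4$. A cubic contains the line joining any two of its double points. For $(n,d,l)=(4,4,13)$ we have $r=4$ and $L^4=48$. If $|L|$ were base point free, it would define a generically finite map onto $\P^4$. A further general double point would then impose independent conditions, contradicting the exception $(4,4,14)$ of Theorem \ref{th:AH}.

We do not determine the base loci in degrees $3$ and $4$, and we do not reprove Theorem \ref{th:GM} in those degrees. Proposition \ref{pro:crit} holds for any linear system, and what is missing there is a substitute for Theorem \ref{th:good}. We also do not claim that the bound $d\geq9$ in Theorem \ref{th:va} is optimal.
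\end{remark}

\begin{thebibliography}{COV}

\bibitem[AH1]{AH1} J. Alexander, A. Hirschowitz, \emph{La m\'ethode d'Horace \'eclat\'ee: application \`a l'interpolation en degr\'e quatre}, Invent. Math. 107 (1992), 585--602.

\bibitem[AH2]{AH2} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[BBS]{BBS} E. Ballico, M. C. Brambilla, P. Santarsiero, \emph{On the strong base locus of a projective variety}, arXiv:2603.15103.

\bibitem[BO]{BO} M. C. Brambilla, G. Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[COV]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. 369 (2017), 4021--4042.

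\bibitem[CR]{CR} C. Ciliberto, F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006), 1--50.

\bibitem[Co]{Co} M. Coppens, \emph{Very ample linear systems on blowings-up at general points of smooth projective varieties}, Pacific J. Math. 202 (2002), no. 2.

\bibitem[DH]{DH} J. d'Almeida, A. Hirschowitz, \emph{Quelques plongements projectifs non sp\'eciaux de surfaces rationnelles}, Math. Z. 211 (1992), 479--483.

\bibitem[DL]{DL} C. De Volder, A. Laface, \emph{A note on the very ampleness of complete linear systems on blowings-up of $\P^3$}, arXiv:math/0409526.

\bibitem[DP]{DP} O. Dumitrescu, E. Postinghel, \emph{Positivity of divisors on blown-up projective spaces, I}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 599--618.

\bibitem[GM]{GM} F. Galuppi, M. Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. 757 (2019), 279--308.

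\bibitem[Me1]{Me1} M. Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. 358 (2006), 5523--5538.

\bibitem[Me2]{Me2} M. Mella, \emph{Base loci of linear systems and the Waring problem}, Proc. Amer. Math. Soc. 137 (2009), 91--98.

\bibitem[Pu]{Pu} A. V. Pukhlikov, \emph{Birational geometry of algebraic varieties, fibred into Fano double spaces}, arXiv:1512.05681.

\bibitem[RS]{RS} K. Ranestad, F.-O. Schreyer, \emph{Varieties of sums of powers}, J. Reine Angew. Math. 525 (2000), 147--181.

\end{thebibliography}

\end{document}
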